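\documentclass[a4paper,11pt,fleqn]{scrbook}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\disc}{\mathrm{disc}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{center}
Claude\\
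Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Huge\textbf{Rationality of Eisenstein cohomology\\[2mm] for reductive groups}}

\vspace{1cm}
\textbf{Abstract}
\end{center}

We prove that the decomposition of the cohomology of congruence groups along the cuspidal support is compatible with $\Aut(\C)$, for every connected reductive group over $\Q$ and all highest weights outside an explicit finite set of hyperplanes. For symplectic, orthogonal and unitary groups over any number field we obtain all regular weights, and the generic part of the cohomology in every weight. For groups with discrete series, in particular for Shimura varieties, the Eisenstein cohomology is rational as soon as the weight has distance $h-1$ from the walls, where $h$ is the Coxeter number. The rationality of the whole decomposition was known for $GL_n$.

\chapter{Introduction and overview}

\section{The decomposition along the cuspidal support}

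Let $G$ be a connected reductive group over $\Q$, $A_G$ its maximal split central torus and $K_\infty\subset G(\R)$ a maximal compact subgroup. We set
\[
X_G:=G(\Q)\backslash G(\A)/K_\infty A_G(\R)^0 .
\]
For an irreducible algebraic representation $E$ of $G_\C$ we write $H^\bullet(X_G,E)$ for the colimit, over all levels $K_f\subset G(\A_f)$, of the cohomology of $X_G/K_f$ with values in $E$. By \cite{Fr} Theorem 18 it is computed by automorphic forms. Hence it splits according to the classes $\{P\}$ of associate parabolic $\Q$-subgroups:
\begin{equation}\label{dec}
H^\bullet(X_G,E)=\bigoplus_{\{P\}}H^\bullet_{\{P\}}(X_G,E).
\end{equation}
We write $H^\bullet_\cusp$ for the summand of $\{G\}$ and $H^\bullet_{\Eis}$ for the sum of the others.

For $\iota\in\Aut(\C)$ put ${}^\iota E:=E\otimes_{\C,\iota}\C$. The map $E\to{}^\iota E$ is $G(\Q)$-equivariant and induces an $\iota$-linear bijection $\iota_*$ on cohomology. We call a summand \textit{rational}, if every $\iota_*$ carries it to the corresponding summand for ${}^\iota E$. Suppose this holds for all constituents of $E_0\otimes\C$, where $E_0$ is a representation over $\Q$. Then the summand for $E_0\otimes\C$ is stable under $\Aut(\C)$, so it is the complexification of a subspace of $H^\bullet(X_G,E_0)$.

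\section{The case of $GL_n$ and the problem for other groups}

For $GL_2$ over a number field rationality is due to Harder \cite{Ha1}. For $GL_n$ the cuspidal summand was treated by Clozel \cite{Cl1} and the whole decomposition by \cite{Fr} Theorem 20 and \cite{FrSch} 4.3. These proofs use the classification theorem of \cite{JS}. Graf \cite{Gr} found a topological construction of Harder's classes over totally real fields by means of the polylogarithm. He names as a motivation for further work that the rationality of \eqref{dec} is unknown for groups other than $GL_n$. See also the discussion in \cite{Ja}.

For other groups there are results on particular classes. Harris \cite{Hr} proved the rationality of convergent holomorphic Eisenstein series on Shimura varieties by comparing the size of Hecke eigenvalues. Bhagwat and Raghuram \cite{BhR}, following \cite{HR}, split off certain summands from the boundary cohomology of even orthogonal groups. Clozel \cite{Cl2} attached algebraic classes to maximal parabolic subgroups of any $G$ by a topological method of Scholze. For regular weights the structure of \eqref{dec} over $\C$ is described in \cite{Fr} Theorem 19 and \cite{LiSch}.

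\section{Rationality of the decomposition}

Let $\mu$ be the highest weight of $E$ and $\rho$ the half sum of the positive roots. The weight is \textit{regular}, if $\langle\mu,\alpha^\vee\rangle\geq1$ for all simple roots $\alpha$. Write $G^{ad}=\prod_i\Res_{F_i/\Q}G_i$ with $G_i$ absolutely simple of Coxeter number $h_i$. For an archimedean place $v$ of $F_i$ let $\Phi_v$ be the set of roots of $G_\C$ belonging to the real group $G_i(F_{i,v})$. We say that $\mu$ is
\begin{itemize}
\item \textit{large at $v$}, if $\langle\mu,\alpha^\vee\rangle\geq h_i-1$ for all simple roots $\alpha\in\Phi_v$,
\item \textit{separated at $v$}, if $\alpha\mapsto\langle\mu+\rho,\alpha^\vee\rangle$ is injective on $\Phi_v$.
\end{itemize}

By a \textit{classical group} we mean $I(V)=Sp(V)$, $SO(V)$ or $U(V)$ over a number field $F$, of any signature and any Witt index. We view it over $\Q$ by restriction of scalars. A homomorphism of connected reductive groups is \textit{normal}, if its kernel is central and its image is a normal subgroup. The factor $G_i$ is \textit{covered by a classical group}, if there is a normal homomorphism $I(V)\to G$ whose image maps onto $\Res_{F_i/\Q}G_i$. This holds for classical groups, their connected similitude groups and their adjoint groups.

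\begin{thmA}
Let $\mu$ be regular. Suppose that each $G_i$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $G_i$ is of inner type $A$ or is covered by a classical group.
\item[(b)] $G_i$ is of type $B$, $C$, $F_4$ or $G_2$, and $\mu$ is large at some real place of $F_i$.
\item[(c)] $G_i$ is arbitrary, and $\mu$ is large and separated at some archimedean place of $F_i$.
\end{enumerate}
Then all summands of \eqref{dec} are rational.
\end{thmA}

For the splitting into a cuspidal and an Eisenstein part less is needed.

\begin{thmB}
Let $\mu$ be regular. Suppose that each $F_i$ has a place $v|\infty$ at which $G_i(F_{i,v})$ has a compact Cartan subgroup and $\mu$ is large. Then $H^\bullet_\cusp(X_G,E)$ and $H^\bullet_{\Eis}(X_G,E)$ are rational.
\end{thmB}

For classical groups we can also allow singular weights, for example trivial coefficients. A system of Hecke eigenvalues gives, through the standard representation of the dual group, Satake parameters $t_w\in GL_N(\C)$. We call it \textit{generic}, if for infinitely many places $w$ no quotient of two eigenvalues of $t_w$ equals the residue cardinality $q_w$.

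\begin{thmC}
Let $G=I(V)$ and let $E$ be arbitrary. The part of $H^\bullet_{\{P\}}(X_G,E)$ belonging to the generic systems of Hecke eigenvalues is rational for every $\{P\}$.
\end{thmC}

Some comments are in order.
\begin{enumerate}
\item By (c), Theorem A applies to every $G$ and to all weights outside finitely many affine hyperplanes. The condition concerns one place only. So parallel weights are allowed if $F_i$ has a real place. At a complex place a separated weight admits no cuspidal cohomology, and there (a) is the case of main interest.
\item We do not assume that the Eisenstein series converge. In (a) and (b) they may be evaluated on the unitary axis.
\item Groups of Hermitian type have compact Cartan subgroups. Thus Theorem B covers all Shimura varieties, including those of type $E_6$ and $E_7$.
\item Theorems A and B imply the rationality of Harder's Eisenstein operator for $G$, see Corollary \ref{operator}.
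\item The classical groups in (a) and Theorem C rest on Shin's weak transfer \cite{Sh}. That theorem was proved under the weighted fundamental lemma, whose missing cases are supplied by the recent preprints \cite{HD} and \cite{WFL}. The other cases do not use it.
\item We do not solve the problem for all weights. For spin groups and exceptional groups we have to omit the weights excluded above, and for singular weights we only treat the generic part. The Saito--Kurokawa lifts show that our separation of Hecke eigenvalues is false on the remaining part, see \cite{Ha2}.
\end{enumerate}

\section{Outline of the paper}

The proof for $GL_n$ reads off the cuspidal support from the Hecke eigenvalues. No such classification is available for general $G$, and we do not need one.

In Chapter 2 we show that, in the absence of residual representations, a cohomology class is determined by the cuspidal parts of its restrictions to the faces of the boundary (Proposition \ref{split}). Each summand of \eqref{dec} is then an intersection of kernels. So it suffices to separate cusp forms from Eisenstein series on one Levi subgroup at a time (Theorem \ref{criterion}).

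In Chapter 3 we reduce this separation to the simple factors of a Levi subgroup. Different factors can then be handled by different methods: by the size of the Hecke eigenvalues, by Rankin--Selberg $L$-functions, or by an Eisenstein series on a bigger group. Chapter 4 puts the pieces together.

\chapter{Constant terms of cohomology classes}

\section{Notation}

We fix a minimal parabolic $\Q$-subgroup with a Levi factor, and take $K_\infty$ in good position. Standard parabolic subgroups are written $Q=M_QN_Q$. The symbols $\mathfrak a_Q$, $\rho_Q$, $H_Q$ and $W(\mathfrak a_Q,\mathfrak a_{Q'})$ have their usual meaning, taken modulo $\mathfrak a_G$. The absolute Weyl group is $W$. All functions transform under $A_G(\R)^0$ by the inverse of its character on $E$, and we omit this twist from the notation.

Let $\Ac(Q)$ be the space of automorphic forms on $N_Q(\A)M_Q(\Q)\backslash G(\A)$ with the generalized infinitesimal character of $E^\vee$, and put $\Ac:=\Ac(G)$. We abbreviate
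\[
H(\mathcal V):=H^\bullet(\mathfrak g,K_\infty A_G(\R)^0;\mathcal V\otimes E),
\]
so that $H(\Ac)=H^\bullet(X_G,E)$. One has $\Ac(Q)=\bigoplus_\lambda\Ac(Q)_\lambda$, where $\Ac(Q)_\lambda$ is spanned by functions
\[
\phi(g)\,p(H_Q(g))\,e^{\langle\lambda+\rho_Q,H_Q(g)\rangle}
\]
with $p$ a polynomial and $\phi$ left invariant under $A_{M_Q}(\R)^0$. The exponents $\lambda$ are restrictions of elements of $-W(\mu+\rho)$. So they are real and finite in number. Asking $\phi$ to be cuspidal, respectively square integrable, along $M_Q$ defines $\Ac_\cusp(Q)\subset\Ac_\disc(Q)$. The constant term followed by the projection onto cusp forms is an equivariant map
\[
\kappa_Q:\Ac\to\Ac_\cusp(Q).
\]
The $\kappa_Q$ have no common kernel. The summand $H^\bullet_{\{P\}}$ is the cohomology of
\[
\Ac_{\{P\}}:=\{f\in\Ac:\ \kappa_Qf=0\text{ for all }Q\notin\{P\}\}.
\]

An \textit{eigensystem} is a family of characters of the spherical Hecke algebras at almost all primes. We identify families which agree almost everywhere. As these algebras are defined over $\Q$, the group $\Aut(\C)$ acts on eigensystems. We fix a set $\Sigma$ of eigensystems of $G$ which is stable under $\Aut(\C)$. A subscript $\Sigma$ denotes the sum of the corresponding generalized eigenspaces. For Theorems A and B it is the set of all eigensystems.

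\begin{definition}
A \textit{datum} for $E$ is a pair $(M,\pi)$, where $M$ is a standard Levi subgroup and $\pi$ is a twist by a character of an irreducible representation in the discrete spectrum of $M(\A)$. We require that the normalized induction of $\pi$ to $G(\A)$ has the infinitesimal character of $E^\vee$ and an eigensystem in $\Sigma$. The datum is \textit{cuspidal}, if $\pi$ consists of cusp forms.
\end{definition}

We shall use two conditions.
\begin{itemize}
\item[(C)] For every $\iota\in\Aut(\C)$ all data for ${}^\iota E$ are cuspidal.
\item[(S$_M$)] If $(M,\pi)$ and $(M',\pi')$ are cuspidal data for $E$ with $M'\subsetneq M$, then $\pi$ and the normalized induction of $\pi'$ to $M(\A)$ have different eigensystems.
\end{itemize}

\begin{lemma}\label{regular}
If $\mu$ is regular, then (C) holds.
\end{lemma}
\begin{proof}
The weight of ${}^\iota E$ is again regular, so it is enough to consider a datum $(M,\pi)$ for $E$. The infinitesimal character of $\pi_\infty$ takes integral values of absolute value at least $2$ on all coroots of $M$. By \cite{SR} an irreducible unitary representation with regular integral infinitesimal character is a module $A_{\mathfrak q}(\lambda)$. We apply this to the constituents of $\pi_\infty$ on $M^{der}(\R)^0$.

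The infinitesimal character of $A_{\mathfrak q}(\lambda)$ takes the value $1$ on the simple coroots of the Levi factor of $\mathfrak q$. Hence $\mathfrak q$ is a Borel subalgebra and the module is tempered (\cite{VZ}). A square integrable automorphic representation which is tempered at infinity is cuspidal (\cite{Wa}).
\end{proof}

\section{The dominant constant terms}

We recall Franke's description of $\Ac$. Consider the finite groupoid whose objects are the pairs $t=(Q,\lambda)$ with $\lambda$ in the closed positive chamber and
\[
\Mc(t):=\Ac_\disc(Q)_\lambda\neq0 .
\]
The morphisms $(Q,\lambda)\to(Q',\lambda')$ are the $w\in W(\mathfrak a_Q,\mathfrak a_{Q'})$ with $w\lambda=\lambda'$. The space $\Mc(t)$ is spanned by the functions
\[
x=D\big(\phi\,e^{\langle\nu+\rho_Q,H_Q\rangle}\big)\big|_{\nu=\lambda},
\]
where $D$ is a differential operator in $\nu$ with constant coefficients. For a morphism $w$ the intertwining operator $M(w,\nu)$ is holomorphic at $\lambda$. The formula
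\[
wx:=D\big(M(w,\nu)\phi\,e^{\langle w\nu+\rho_{Q'},H_{Q'}\rangle}\big)\big|_{\nu=\lambda}
\]
makes $\Mc$ a functor to $(\mathfrak g,K_\infty)\times G(\A_f)$-modules. Let $E(\phi,\nu)$ be the Eisenstein series of $\phi$. We define $\mathcal E(x)\in\Ac$ as the constant Laurent coefficient of $DE(\phi,\nu)$ on a generic line through $\lambda$.

\begin{theorem}\label{Franke}
There are a finite descending filtration $F^p$ of $\Ac$ and an integer valued function $T$ on isomorphism classes of objects, such that $\mathcal E(\Mc(t))\subset F^{T(t)}$ and $\mathcal E$ induces isomorphisms
\[
\operatorname{colim}_{T(t)=p}\Mc(t)\longrightarrow F^p/F^{p+1}.
\]
\end{theorem}
\begin{proof}
\cite{Fr} Theorem 14.
\end{proof}

The Laurent coefficients of a family of Hecke eigenfunctions are generalized eigenfunctions. So the theorem remains true for the $\Sigma$-parts. The next statement refines the degeneration in \cite{Fr} Theorem 19 to the form in which we need it.

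\begin{proposition}\label{split}
Assume (C). The map $(\kappa_Q)_Q:\Ac_\Sigma\to\bigoplus_Q\Ac_\cusp(Q)_\Sigma$ is a split monomorphism of $(\mathfrak g,K_\infty)\times G(\A_f)$-modules. In particular it is injective on cohomology.
\end{proposition}
\begin{proof}
We drop the subscript $\Sigma$. By (C) we have $\Mc(Q,\lambda)=\Ac_\cusp(Q)_\lambda$. Projecting onto the exponents in the closed positive chambers gives an equivariant map
\[
\kappa^+:\Ac\to\Mc:=\bigoplus_t\Mc(t),
\]
and it suffices to show that $\kappa^+$ is a split monomorphism.

For $x\in\Mc(t)$ put $N(x):=\sum_wwx$, the sum over all morphisms with source $t$. On a connected component of the groupoid the number $n$ of such morphisms is constant, and $N^2=nN$. So $N(\Mc)$ is a direct summand of $\Mc$. The kernel of $N$ is spanned by the elements $x-wx$, hence it is the kernel of the map to the colimit.

Since $\phi$ is cuspidal, the constant term formula (\cite{MW2} II.1.7) reads
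\[
\kappa_{Q'}E(\phi,\nu)=\sum_{w\in W(\mathfrak a_Q,\mathfrak a_{Q'})}M(w,\nu)\phi\,e^{\langle w\nu+\rho_{Q'},H_{Q'}\rangle}.
\]
Apply $D$ and take the constant Laurent coefficient at $\lambda$. The term of $w$ then has exponent $w\lambda$. It contributes to $\kappa^+$ only if $w$ is a morphism, and in this case it equals $wx$. Therefore
\[
\kappa^+\circ\mathcal E=N .
\]
By Theorem \ref{Franke} the $\mathcal E(x)$ span $\Ac$. So the image of $\kappa^+$ is the direct summand $N(\Mc)$.

Now let $f\in F^p$ with $\kappa^+f=0$. Write $f=\sum_{q\geq p}\mathcal E(x_q)$ with $x_q\in\bigoplus_{T(t)=q}\Mc(t)$. Then $\sum_qN(x_q)=0$. As $N$ preserves the value of $T$, we get $N(x_p)=0$. So $x_p$ vanishes in the colimit and $f\in F^{p+1}$. The filtration is finite, hence $f=0$.
\end{proof}

\section{Cohomology of the faces}

For $Q=MN$ set $X_Q:=Q(\Q)\backslash G(\A)/K_\infty A_G(\R)^0$. Pullback along $X_Q\to X_G$ gives
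\[
\res_Q:H^\bullet(X_G,E)\to H^\bullet(X_Q,E)=\Ind_{Q(\A_f)}^{G(\A_f)}B_Q(E).
\]
Here the induction is unnormalized, and $B_Q(E)$ is the cohomology of the image of $Q(\A)$ in $X_Q$. All this is topological and commutes with $\iota_*$. Put $E_Q:=H^\bullet(\mathfrak n,E)$, an algebraic representation of $M_\C$.

\begin{lemma}\label{face}
There is an isomorphism of $Q(\A_f)$-modules $B_Q(E)\cong H^\bullet(X_M,E_Q)$, where $N(\A_f)$ acts trivially on the right. Let $e_Q$ be the projector of $H^\bullet(X_Q,E)$ induced from the projection onto $H^\bullet_\cusp(X_M,E_Q)$ along $H^\bullet_{\Eis}(X_M,E_Q)$. Then $e_Q\circ\res_Q$ is the composite of $H(\kappa_Q)$ with an injective map.
\end{lemma}
\begin{proof}
This is the usual computation of the cohomology of a face, see \cite{Schw} \S2 or \cite{Cl2} \S3. Averaging over $N(\Q)\backslash N(\A)$ does not change the class of a closed form on $X_Q$. So $\res_Q$ is induced by the constant term $\Ac\to\Ac(Q)$.

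By Shapiro's lemma and Kostant's theorem (\cite{BW} III.3), the cohomology of a module induced from $M(\A)$ is induced from the cohomology of $M$ with values in $E_Q$. For smooth functions this gives the first claim. In $\Ac(Q)$ the polynomials on $\mathfrak a_Q$ compute the cohomology of $\mathfrak a_Q$, by the Poincar\'e lemma. Thus $H(\Ac_\cusp(Q))$ maps isomorphically onto $\Ind H^\bullet_\cusp(X_M,E_Q)$. The forms orthogonal to cusp forms contribute to $\Ind H^\bullet_{\Eis}(X_M,E_Q)$.
\end{proof}

\section{A criterion for rationality}

The projector $e_Q$ is defined analytically. Under our two conditions it has a topological description.

\begin{proposition}\label{projector}
Let $Q=MN$ and assume (C) and (S$_M$). Then $e_Q$ commutes with every $\iota_*$ on $H^\bullet(X_Q,E)_\Sigma$.
\end{proposition}
\begin{proof}
We keep only those eigensystems of $M$ whose unnormalized induction lies in $\Sigma$. They form an $\Aut(\C)$-stable set. By Kostant's theorem, the discrete representations of $M$ and of its Levi subgroups which belong to $E_Q$ become data for $E$ after the twist by $-\rho_Q$.

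Let $H^\bullet_!$ be the image of the cohomology with compact supports. It contains $H^\bullet_\cusp$, and its classes are represented by square integrable automorphic forms (see \cite{Cl2} \S3). So (C) gives, for every $\iota$,
\[
H^\bullet_\cusp(X_M,{}^\iota E_Q)=H^\bullet_!(X_M,{}^\iota E_Q),\qquad H^\bullet_{\Eis}(X_M,{}^\iota E_Q)\cong (H^\bullet/H^\bullet_!)(X_M,{}^\iota E_Q).
\]
Let $\mathcal C(E)$ and $\mathcal D(E)$ be the sets of eigensystems in $H^\bullet_!(X_M,E_Q)$ and in $(H^\bullet/H^\bullet_!)(X_M,E_Q)$. These spaces are defined topologically. Hence $\mathcal C({}^\iota E)=\iota\,\mathcal C(E)$ and $\mathcal D({}^\iota E)=\iota\,\mathcal D(E)$.

An element of $\mathcal C(E)$ comes from a cuspidal datum on $M$. An element of $\mathcal D(E)$ is induced from a cuspidal datum on some $M'\subsetneq M$, because the cuspidal constant terms on $M$ have no common kernel. By (S$_M$) the two sets are disjoint. Then they are disjoint for every ${}^\iota E$ as well.

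So the cuspidal projector of $B_Q({}^\iota E)$ is the projection onto the generalized eigenspaces of $\iota\,\mathcal C(E)$. The map $\iota_*:B_Q(E)\to B_Q({}^\iota E)$ is $\iota$-linear and $M(\A_f)$-equivariant. Therefore it commutes with these projections.
\end{proof}

Note that (S$_M$) was only assumed for $E$. This matters, because a hypothesis at a single real place need not be preserved by $\iota$.

\begin{theorem}\label{criterion}
Assume (C), and (S$_M$) for all standard Levi subgroups $M$. Then $H^\bullet_{\{P\}}(X_G,E)_\Sigma$ is rational for every $\{P\}$.
\end{theorem}
\begin{proof}
We claim that inside $H^\bullet(X_G,E)_\Sigma$
\begin{equation}\label{kernel}
H^\bullet_{\{P\}}(X_G,E)_\Sigma=\bigcap_{Q\notin\{P\}}\ker(e_Q\circ\res_Q).
\end{equation}
By Lemma \ref{face} we may replace $e_Q\circ\res_Q$ by $H(\kappa_Q)$. The inclusion $\subset$ is then the definition of $\Ac_{\{P\}}$.

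Conversely, let $x=\sum x_{\{P'\}}$ lie in the intersection, and let $\{P'\}\neq\{P\}$. For $Q\in\{P'\}$ we have $H(\kappa_Q)x_{\{P'\}}=H(\kappa_Q)x=0$. For the other $Q$ we have $H(\kappa_Q)x_{\{P'\}}=0$ by definition. Proposition \ref{split} gives $x_{\{P'\}}=0$.

The proof of \eqref{kernel} used only (C), so it holds for every ${}^\iota E$. By Proposition \ref{projector} the right-hand side is compatible with $\iota_*$.
\end{proof}

\chapter{Separation of cusp forms and Eisenstein series}

We now verify (S$_M$), which is a form of the Manin--Drinfeld principle.

\section{Reduction to the factors of a Levi subgroup}

\begin{definition}
A \textit{coincidence} on a connected reductive $\Q$-group $L$ is a triple $(\sigma,L',\sigma')$. Here $L'$ is a Levi factor of a proper parabolic $\Q$-subgroup, and $\sigma,\sigma'$ are cuspidal representations of $L(\A),L'(\A)$, not necessarily unitary. We require that $\sigma$ and the normalized induction of $\sigma'$ have the same eigensystem.
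\end{definition}

\begin{lemma}\label{pullback}
Let $(\pi,M',\pi')$ be a coincidence on $M$, and let $j:L\to M$ be normal with $L':=j^{-1}(M')\neq L$. Then there is a coincidence $(\sigma,L',\sigma')$ on $L$ whose infinitesimal characters are the pullbacks of those of $\pi$ and $\pi'$.
\end{lemma}
\begin{proof}
Choose a form in $\pi$ which does not vanish at $1$. The map $j$ identifies the unipotent radicals of parabolic subgroups of $L$ with such radicals in $M$. So the pullback of the form is a non-zero cusp form. Let $\sigma$ be an irreducible constituent of the representation it generates. It has the stated infinitesimal character.

For almost all $p$, $\pi_p$ is a subquotient of the principal series of an unramified character. The pullback of this principal series to $L(\Q_p)$ is a multiple of the principal series of the pulled back character. Hence the Satake parameter of $\sigma_p$ is the image of that of $\pi_p$ under the dual of $j$. We construct $\sigma'$ from $\pi'$ in the same way. The dual of $j$ is compatible with the inclusions of the dual Levi subgroups, so the eigensystems agree.
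\end{proof}

\section{Large weights}

The idea of the next proposition is the classical one, used for Shimura varieties in \cite{Hr}: the Hecke eigenvalues of the Eisenstein series are too big for a unitary representation.

Let $T$ be a maximal torus of a real reductive group. Complex conjugation acts on $X^*(T)\otimes\R$ by an involution $c$. We use two standard facts. A semisimple group has a compact Cartan subgroup if and only if $-c$ lies in its Weyl group. If a unitary representation has infinitesimal character $\chi\in X^*(T)\otimes\R$, then $-c\chi$ is Weyl conjugate to $\chi$, because the complex conjugate representation is the contragredient.

\begin{proposition}\label{large}
Let $L$ be simply connected and almost $\Q$-simple, and let the Coxeter number of its absolutely simple factors be at most $h$. Let $L_v\neq1$ be a connected normal subgroup of $L_\R$. Let $(\sigma,L',\sigma')$ be a coincidence whose infinitesimal characters $\chi,\chi'$ lie in the real span of the weights. Suppose that
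\[
|\langle\chi',\alpha^\vee\rangle|\geq h\quad\text{for all roots $\alpha$ of $L_v$}.
\]
Then $L_v$ has no compact Cartan subgroup, and $\alpha\mapsto\langle\chi,\alpha^\vee\rangle$ is not injective on the roots of $L_v$.
\end{proposition}
\begin{proof}
Write $\sigma'$ as the twist of a unitary representation $\sigma'_0$ by $\lambda$, a real linear combination of $\Q$-rational characters of $L'$. We first show
\begin{equation}\label{bound}
|\langle\lambda,\alpha^\vee\rangle|\leq h-1\quad\text{for all roots $\alpha$ of $L$}.
\end{equation}
The set of these numbers does not depend on the maximal torus of $L'$ used to compute it. So we may work at a prime $p$ where $L$ and $L'$ are split, and where $\sigma_p$ and $\sigma'_p$ are unramified with matching parameters.

The real part of this parameter is $\lambda+\nu$. Here $\nu$ lies in the span of the roots of $L'$, as $\sigma'_0$ has unitary central character. Since $\sigma_p$ is unitary, its spherical function is bounded. By \cite{Ma} 4.7.1 this means that $\lambda+\nu$ lies in the convex hull of $W_L\rho_L$, where $\rho_L$ is the half sum of the positive roots of $L$. Averaging over $W_{L'}$ shows that $\lambda$ lies in this convex hull too. The highest coroot has height at most $h-1$, and \eqref{bound} follows.

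Now take a maximal torus of $L'_\R$. Since $\sigma'_0$ is unitary, there is $u\in W_{L'}$ such that $\theta:=uc$ sends $\chi'-\lambda$ to its negative. Moreover, $\theta$ fixes all $\Q$-rational characters of $L'$. We get
\[
2\lambda=\chi'+\theta\chi' .
\]
Suppose that $L_v$ has a compact Cartan subgroup. On the span of the roots of $L_v$ we then have $\theta=-w$ with $w$ in the Weyl group of $L_v$.

We claim $w\neq1$. A proper parabolic $\Q$-subgroup of $L$ is proper in each absolutely simple factor, because the Galois group permutes these factors transitively. So the sum of the roots in its unipotent radical has a non-zero component along $L_v$. This component is fixed by $\theta$, which proves the claim.

As $\chi'$ is regular for $L_v$ and $w\neq1$, there is a root $\alpha$ of $L_v$ with $\langle\chi',\alpha^\vee\rangle>0>\langle w\chi',\alpha^\vee\rangle$. Hence
\[
2\langle\lambda,\alpha^\vee\rangle=\langle\chi',\alpha^\vee\rangle-\langle w\chi',\alpha^\vee\rangle\geq2h,
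\]
which contradicts \eqref{bound}. So $L_v$ has no compact Cartan subgroup.

Finally, $\sigma$ is unitary, so $-u_1c$ fixes $\chi$ for some $u_1\in W_L$. By what we have just proved, $-u_1c$ moves some root $\alpha$ of $L_v$. The coroots of $\alpha$ and of its image take the same value on $\chi$.
\end{proof}

\section{Inner forms of $SL_n$}

We recall three facts on $GL_n$ over a number field. Throughout, $S$ is a sufficiently large finite set of places.
\begin{itemize}
\item The cuspidal constituents of an isobaric representation are determined by its Satake parameters at almost all places (\cite{JS}).
\item Let $\tau,\tau'$ be unitary cuspidal. For real $s\geq1$ the function $L^S(s,\tau\times\tau'^\vee)$ is finite and non-zero, except for a simple pole at $s=1$ if $\tau\cong\tau'$ (\cite{JS}, \cite{Sha}).
\item The discrete spectrum consists of the representations
\[
\tau[d]:=\tau|\cdot|^{\frac{d-1}2}\boxplus\tau|\cdot|^{\frac{d-3}2}\boxplus\dots\boxplus\tau|\cdot|^{\frac{1-d}2}
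\]
with $\tau$ unitary cuspidal, and the cuspidal ones are those with $d=1$ (\cite{MW1}).
\end{itemize}
If $d>1$, two coordinates of each infinitesimal character of $\tau[d]$ differ by $1$. Likewise two eigenvalues of each Satake parameter have quotient $q_w$.

\begin{proposition}\label{typeA}
Let $L=\Res_{F/\Q}SL_m(D)$ with $D$ a central division algebra over $F$. There is no coincidence $(\sigma,L',\sigma')$ on $L$ such that the infinitesimal character of $\sigma$ has absolute value at least $2$ on all coroots.
\end{proposition}
\begin{proof}
Suppose there is one. By \cite{LaSch}, $\sigma$ and $\sigma'$ occur in the restrictions of cuspidal representations of $GL_m(D)$ and of its Levi subgroup. The Jacquet--Langlands correspondence \cite{BaR} sends cuspidal representations to discrete representations of split general linear groups. It preserves the infinitesimal characters and the components at split places.

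From $\sigma$ we obtain a discrete representation $\Pi$ of $GL_n(\A_F)$, and it is cuspidal by our hypothesis. From $\sigma'$ we obtain
\[
\Pi'=\boxplus_{k=1}^r\tau_k|\cdot|^{x_k},\qquad r\geq2,
\]
with $\tau_k$ unitary cuspidal on $GL_{n_k}$ and $x_k\in\R$. After twisting, $\Pi$ is unitary and $\sum n_kx_k=0$. Outside $S$ the Satake parameters of $\Pi$ and $\Pi'$ agree in $PGL_n(\C)$. So they differ by scalars of absolute value one. Tensoring each with its complex conjugate gives
\[
L^S(s,\Pi\times\Pi^\vee)=\prod_{k,l}L^S(s+x_k+x_l,\tau_k\times\tau_l^\vee).
\]
Let $x\leq0$ be the least $x_k$. At $s=1-2x$ no factor on the right vanishes and at least one has a pole. Therefore $x=0$, and all $x_k$ are zero. Now the right-hand side has a pole of order at least $r\geq2$ at $s=1$, whereas the pole on the left is simple.
\end{proof}

\section{Classical groups}

Let $F'=F$ in the symplectic and orthogonal cases, and let $F'$ be the defining quadratic extension in the unitary case. For a representation $\tau$ of $GL_n(\A_{F'})$ let $\tau^*$ be its contragredient, composed with the non-trivial automorphism of $F'/F$ if there is one. The Levi subgroups of $I(V)$ have the form
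\[
GL_{n_1,F'}\times\dots\times GL_{n_r,F'}\times I(V_0).
\]
We count $SO$ of a hyperbolic plane as a factor $GL_1$.

\begin{theorem}\label{transfer}
Let $\sigma$ be a discrete automorphic representation of $I(V)$. There is an isobaric representation
\[
\Pi(\sigma)=\boxplus_k\tau_k[d_k]
\]
of $GL_N(\A_{F'})$, with $\tau_k$ unitary cuspidal, whose Satake parameters at almost all places and whose infinitesimal characters are the standard transfers of those of $\sigma$.
\end{theorem}
\begin{proof}
\cite{Sh} \S2.5, which extends the results of \cite{Ar} and \cite{Mo} for quasi-split groups. For the weighted fundamental lemma assumed there see \cite{HD} and \cite{WFL}.
\end{proof}

The theorem does not assert that the $\tau_k$ are self-dual or distinct. We get what we need of this from an Eisenstein series on a bigger group. The argument is familiar from the work on the image of functoriality for generic representations, see \cite{CKPS}.

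\begin{proposition}\label{classical}
There is no coincidence $(\sigma,L',\sigma')$ on $I(V)$ such that all $d_k$ in $\Pi(\sigma)$ equal $1$.
\end{proposition}
\begin{proof}
Suppose there is one, and write $\sigma'=\eta_1\otimes\dots\otimes\eta_r\otimes\sigma_0$ with $r\geq1$. Comparing Satake parameters gives
\[
\Pi:=\Pi(\sigma)=\boxplus_{l=1}^r(\eta_l\boxplus\eta_l^*)\boxplus\Pi(\sigma_0).
\]
So $\tau:=\eta_1$ is unitary, say on $GL_n$. The function $L^S(s,\tau\times\Pi^\vee)$ has a pole at $s=1$ whose order $a$ is the multiplicity of $\tau$ in $\Pi$. We have $a\geq1$, and $a\geq2$ if $\tau\cong\tau^*$.

Let $V^+$ be the sum of $V$ and $n$ hyperbolic planes. Then $GL_{n,F'}\times I(V)$ is a maximal Levi subgroup of $I(V^+)$. Let $M(s)$ be the global intertwining operator of $\tau|\cdot|^s\otimes\sigma$. On sections which are spherical outside $S$ it is, by \cite{La}, the product of the local operators $M_v(s)$ for $v\in S$ and of the scalar
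\[
\frac{L^S(s,\tau\times\Pi^\vee)\,L^S(2s,\tau,R)}{L^S(s+1,\tau\times\Pi^\vee)\,L^S(2s+1,\tau,R)} .
\]
Here $R$ is the exterior square, the symmetric square or an Asai representation.

By \cite{LRS} the Satake eigenvalues of $\tau$ and $\Pi$ are bounded by $q_w^{1/2-\delta}$ for some $\delta>0$. So near $s=1$ all factors but $L^S(s,\tau\times\Pi^\vee)$ are absolutely convergent Euler products. The scalar therefore has a pole of order $a$.

No $M_v(s)$ vanishes identically at $s=1$. This is seen on a section with compact support in the big cell, and at archimedean places the $K_v$-finite sections are dense. Hence $M(s)$ has a pole of order at least $a$ at $s=1$.

On the other hand, consider unitary cuspidal data on a maximal Levi subgroup. The poles of $M(s)$ at real $s>0$ are simple, and they occur only if the data are fixed by the non-trivial element of the relative Weyl group (\cite{MW2} IV.3.11 and IV.3.12). Thus $a=1$ and $\tau\cong\tau^*$, a contradiction.
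\end{proof}

\chapter{Rationality of Eisenstein cohomology}

\section{Regular weights}

In this section $\mu$ is regular and $\Sigma$ is the set of all eigensystems. Condition (C) holds by Lemma \ref{regular}.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{criterion} we have to prove (S$_M$) for every $M$. Suppose that the cuspidal data $(M,\pi)$ and $(M',\pi')$ violate it. Choose an almost $\Q$-simple factor of $M^{der}$ which is not contained in $M'$, and let $L$ be its simply connected cover. It belongs to one of the factors $G_i$.

Lemma \ref{pullback} gives a coincidence on $L$. Its infinitesimal characters $\chi,\chi'$ are pullbacks of elements of $-W(\mu+\rho)$. They have absolute value at least $2$ on all coroots. So $L$ is not of inner type $A$, by Proposition \ref{typeA}. We go through the three conditions.

\textit{Case (c).} Let $\mu$ be large and separated at $v$. As $L$ is defined over $\Q$, it has roots in $\Phi_v$. They are the roots of a connected normal subgroup $L_v\neq1$ of $L_\R$. The set $\Phi_v$ is stable under $W$. Hence $|\langle\chi',\alpha^\vee\rangle|\geq h_i$ for the roots of $L_v$, and $\alpha\mapsto\langle\chi,\alpha^\vee\rangle$ is injective on them. The Coxeter number of a factor of a Levi subgroup of $G_i$ is at most $h_i$. This contradicts Proposition \ref{large}.

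\textit{Case (b).} The Dynkin diagram of $G_i$ has no automorphisms. So $L=\Res_{F_i/\Q}L_0$, where $L_0$ is absolutely almost simple of inner type. It is not of type $A$, hence it is of type $B$, $C$, $F_4$ or $G_2$. Every real form of these types has a compact Cartan subgroup. We apply Proposition \ref{large} at the real place where $\mu$ is large and get a contradiction.

\textit{Case (a).} If $G_i$ is of inner type $A$, then so is $L$, which we have excluded. So let $j:I(V)\to G$ cover $G_i$, and write $j^{-1}(M)=\prod GL_{n_k,F'}\times I(V_0)$. As $L$ is not of inner type $A$, it comes from $I(V_0)$. Lemma \ref{pullback} gives a coincidence on $I(V_0)$, with cuspidal representation $\sigma$.

The coordinates of an infinitesimal character of $\Pi(\sigma)$ are among the eigenvalues of $-(\mu+\rho)$ in the standard representation of the dual group of $I(V)$. The difference of two such eigenvalues is the value of $\mu+\rho$ on a coroot, with one exception. In the symplectic and even orthogonal cases it may be twice an integral coordinate. In either case it is different from $1$. So all $d_k$ in $\Pi(\sigma)$ equal $1$, and this contradicts Proposition \ref{classical}.
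\end{proof}

\begin{proof}[Proof of Theorem B]
A violation of (S$_G$) gives, by Lemma \ref{pullback}, a coincidence on the simply connected cover of some $\Res_{F_i/\Q}G_i$. This contradicts Proposition \ref{large} at the given place of $F_i$. By Proposition \ref{projector} for $Q=G$, the projector $e_G$ commutes with all $\iota_*$. Its image is $H^\bullet_\cusp$ and its kernel is $H^\bullet_{\Eis}$.
\end{proof}

\section{Arbitrary weights}

\begin{proof}[Proof of Theorem C]
Let $\Sigma$ be the set of generic eigensystems. Conjugating an eigensystem by $\iota$ replaces $t_w$ by $\pm\iota(t_w)$, the sign coming from the square root in the Satake isomorphism. So $\Sigma$ is stable under $\Aut(\C)$.

Let $(M,\pi)$ be a datum for some ${}^\iota E$, with $M=\prod GL_{n_l,F'}\times I(V_0)$ and $\pi=\eta_1\otimes\dots\otimes\eta_r\otimes\sigma$. The $t_w$ are the Satake parameters of
\[
\boxplus_l(\eta_l\boxplus\eta_l^*)\boxplus\Pi(\sigma).
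\]
By genericity all $\eta_l$ are cuspidal and all $d_k$ in $\Pi(\sigma)$ equal $1$. In particular every cuspidal constituent of $\Pi(\sigma)$ is unitary.

Suppose that $\sigma$ is not cuspidal. By Langlands' criterion for square integrability (\cite{MW2} I.4.11), it has a cuspidal constant term with non-zero real exponent. Computing $\Pi(\sigma)$ from this constant term, we find a non-unitary cuspidal constituent. This contradiction proves (C).

A violation of (S$_M$) gives a coincidence on one of the factors of $M$. On $GL_{n_l}$ this is impossible by \cite{JS}, and on $I(V_0)$ by Proposition \ref{classical}. We conclude with Theorem \ref{criterion}.
\end{proof}

\section{Harder's Eisenstein operator}

Let $\res$ be the restriction from $H^\bullet(X_G,E)$ to the cohomology of the Borel--Serre boundary. We obtain the analogue for $G$ of the rationality statement in \cite{Ha1} Theorem 2.

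\begin{corollary}\label{operator}
Under the hypotheses of Theorem A or of Theorem B, $\res$ maps $H^\bullet_{\Eis}(X_G,E)$ isomorphically onto its image $\operatorname{im}(\res)$. The inverse
\[
\Eis:\operatorname{im}(\res)\to H^\bullet(X_G,E)
\]
is the only $G(\A_f)$-equivariant section of $\res$, and it commutes with $\iota_*$ for all $\iota\in\Aut(\C)$.
\end{corollary}
\begin{proof}
The kernel of $\res$ is $H^\bullet_!$, which equals $H^\bullet_\cusp$ by (C). This gives the first claim. Two equivariant sections differ by an equivariant map $H^\bullet_{\Eis}\to H^\bullet_\cusp$, and such a map is zero by (S$_G$). Finally, $\iota_*$ commutes with $\res$ and preserves $H^\bullet_{\Eis}$, so it commutes with $\Eis$.
\end{proof}

\begin{thebibliography}{CKPS}
\bibitem[Ar]{Ar} J. Arthur, \textit{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[BaR]{BaR} A. I. Badulescu, D. Renard, Unitary dual of $GL(n)$ at archimedean places and global Jacquet--Langlands correspondence, Compos. Math. 146 (2010).
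\bibitem[BhR]{BhR} C. Bhagwat, A. Raghuram, Eisenstein cohomology for orthogonal groups and the special values of $L$-functions for $GL_1\times O(2n)$, arXiv:2005.01062.
\bibitem[BW]{BW} A. Borel, N. Wallach, \textit{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[CKPS]{CKPS} J. Cogdell, H. Kim, I. Piatetski-Shapiro, F. Shahidi, Functoriality for the classical groups, Publ. Math. IH\'ES 99 (2004).
\bibitem[Cl1]{Cl1} L. Clozel, Motifs et formes automorphes, in \textit{Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990.
\bibitem[Cl2]{Cl2} L. Clozel, On the Eisenstein functoriality in cohomology for maximal parabolic subgroups, arXiv:2006.08474.
\bibitem[Fr]{Fr} J. Franke, Harmonic analysis in weighted $L_2$-spaces, Ann. Sci. \'ENS 31 (1998).
\bibitem[FrSch]{FrSch} J. Franke, J. Schwermer, A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups, Math. Ann. 311 (1998).
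\bibitem[Gr]{Gr} P. Graf, \textit{Polylogarithms for $GL_2$ over totally real fields}, thesis, Regensburg, 2016.
\bibitem[Ha1]{Ha1} G. Harder, Eisenstein cohomology of arithmetic groups. The case $GL_2$, Invent. Math. 89 (1987).
\bibitem[Ha2]{Ha2} G. Harder, \textit{Eisensteinkohomologie und die Konstruktion gemischter Motive}, Lecture Notes in Math. 1562, 1993.
\bibitem[HD]{HD} C. Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.
\bibitem[HR]{HR} G. Harder, A. Raghuram, \textit{Eisenstein cohomology for $GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud. 203, 2020.
\bibitem[Hr]{Hr} M. Harris, Eisenstein series on Shimura varieties, Ann. of Math. 119 (1984).
\bibitem[Ja]{Ja} F. Januszewski, Rational structures on automorphic representations, arXiv:1411.3318.
\bibitem[JS]{JS} H. Jacquet, J. Shalika, On Euler products and the classification of automorphic representations I, II, Amer. J. Math. 103 (1981).
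\bibitem[La]{La} R. Langlands, \textit{Euler products}, Yale Univ. Press, 1971.
\bibitem[LaSch]{LaSch} J.-P. Labesse, J. Schwermer, Central morphisms and cuspidal automorphic representations, J. Number Theory 205 (2019).
\bibitem[LiSch]{LiSch} J.-S. Li, J. Schwermer, On the Eisenstein cohomology of arithmetic groups, Duke Math. J. 123 (2004).
\bibitem[LRS]{LRS} W. Luo, Z. Rudnick, P. Sarnak, On the generalized Ramanujan conjecture for $GL(n)$, Proc. Sympos. Pure Math. 66.2, 1999.
\bibitem[Ma]{Ma} I. G. Macdonald, \textit{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.
\bibitem[Mo]{Mo} C. P. Mok, Endoscopic classification of representations of quasi-split unitary groups, Mem. AMS 235 (2015).
\bibitem[MW1]{MW1} C. M{\oe}glin, J.-L. Waldspurger, Le spectre r\'esiduel de $GL(n)$, Ann. Sci. \'ENS 22 (1989).
\bibitem[MW2]{MW2} C. M{\oe}glin, J.-L. Waldspurger, \textit{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
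\bibitem[Schw]{Schw} J. Schwermer, \textit{Kohomologie arithmetisch definierter Gruppen und Eisensteinreihen}, Lecture Notes in Math. 988, 1983.
\bibitem[Sh]{Sh} S. W. Shin, Weak transfer from classical groups to general linear groups, Essential Number Theory 3 (2024).
\bibitem[Sha]{Sha} F. Shahidi, On certain $L$-functions, Amer. J. Math. 103 (1981).
\bibitem[SR]{SR} S. Salamanca-Riba, On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case, Duke Math. J. 96 (1999).
\bibitem[VZ]{VZ} D. Vogan, G. Zuckerman, Unitary representations with non-zero cohomology, Compos. Math. 53 (1984).
\bibitem[Wa]{Wa} N. Wallach, On the constant term of a square integrable automorphic form, in \textit{Operator algebras and group representations II}, Pitman, 1984.
\bibitem[WFL]{WFL} The weighted fundamental lemma via $p$-adic integration, arXiv:2612.33495.
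\end{thebibliography}

\end{document}
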